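\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,booktabs,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{transformation}{Transformation}
\newcommand{\ADP}{\textsc{Activation $k$-DP}}
\newcommand{\PDP}{\textsc{Min-Power $k$-DP}}
\newcommand{\Extend}{\textsc{Extend}}
\DeclareMathOperator{\val}{val}

\title{Power-Efficient Disjoint Paths in Wireless Networks:\\ Hardness and an Exact Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a basic problem of fault-tolerant wireless routing: join two vertices of an undirected graph by $k$ internally disjoint paths at minimum cost, where each vertex is charged the largest threshold among the edges that it uses. Whether this is possible in polynomial time has been open even for $k=2$ and even for symmetric power costs. The best known results were a $2$-approximation and, for $k=2$, a $1.5$-approximation. On the negative side, we show that the problem with power costs is strongly NP-hard and W[1]-hard parameterized by~$k$. On the positive side, we solve it exactly in deterministic polynomial time for every fixed~$k$, even for general activation costs encoded in binary.
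\end{abstract}

\section{Introduction}
A wireless link works only if both of its stations spend enough power, and one power setting serves all links of a station. Keeping two stations connected despite $k-1$ failures thus leads to the following problem.

\begin{problem}[\textsc{Activation $k$ Disjoint Paths} (\ADP)]\leavevmode

\noindent\textit{Input:} An undirected multigraph $G=(V,E)$, two distinct vertices $s,t$, a number~$k$, and a threshold $c(v,e)\in\mathbb N$ for each edge~$e$ and each end~$v$ of~$e$.

\noindent\textit{Goal:} Find $k$ internally vertex-disjoint $s$-$t$-paths whose edge set~$F$ minimizes
\[\sum_{v\in V}\ \max_{e\in F,\ v\in e}c(v,e),\]
where a vertex without edges in~$F$ pays zero.
\end{problem}

The special case in which both thresholds of each edge equal a common \emph{weight} is called \PDP.

Srinivas and Modiano~\cite{SM} solved the directed variant in which only the sender pays. The undirected problem was studied by Hajiaghayi et al.~\cite{HKMN}. Panigrahi~\cite{Pan} introduced activation costs. His monotone activation functions over a listed domain can be expressed by parallel edges. \ADP{} has a $2$-approximation~\cite{Nut}. For $k=2$, Alqahtani and Erlebach~\cite{AE} proposed a $1.5$-approximation. Nutov and Kahba~\cite{NK} found an error in its analysis and gave another algorithm with this ratio. To our knowledge, this line of work left open both whether \PDP{} is NP-hard and whether it is polynomial-time solvable even for $k=2$.

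The exact algorithm closest to ours is that of Zhao and Xiao~\cite{ZX}, who find disjoint paths of minimum total \emph{length} between a fixed number of terminal pairs. We use their scheme of merging partial solutions and keeping a cheapest one per state. Their states rest on exact comparisons of additive distances. Activation costs agree with a distance only up to a factor of two, so we need different states and a different exchange argument.

\begin{table}[h]
\centering
\caption{Our results. The size of the input is denoted by~$N$.}
\begin{tabular}{lll}
\toprule
Problem & Result & Reference\\
\midrule
\PDP & strongly NP-hard & Theorem~\ref{thm:hard}\\
\PDP & W[1]-hard parameterized by~$k$ & Theorem~\ref{thm:hard}\\
\ADP & solvable in $N^{2^{O(k^3\log k)}}$ time & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our contributions.}
We answer both questions. In Section~\ref{sec:hard}, we show that power levels can force each path to reach a prescribed destination, which makes the problem hard for unbounded~$k$.

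In Section~\ref{sec:alg}, we prove our main result, a polynomial-time algorithm for every fixed~$k$. By the hardness result, the degree of the polynomial must grow with~$k$ unless FPT${}={}$W[1]. Our degree is very large, so the algorithm is a classification result.

\section{Preliminaries}
\subsection{Notation}
We write $[k]=\{1,\dots,k\}$. A path may consist of a single vertex. A \emph{linkage} is a set of vertex-disjoint oriented paths, which we identify with their union. For a vertex~$z$ of an oriented path~$R$, we write $Rz$ for the part of~$R$ up to~$z$ and $zR$ for the part from~$z$ on.

A \emph{window} is a real interval $J(\tau,r)=[\tau-r,\tau+r]$ with \emph{radius} $r>0$. Its \emph{double} is $J(\tau,2r)$.

\subsection{Rerouting paths}
The first lemma is a form of Pym's linkage theorem~\cite{Pym}. Its connection to stable matchings is known~\cite{Fle}.

\begin{lemma}\label{lem:pym}
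Let $\mathcal A$ and $\mathcal B$ be linkages. One can match some paths $A\in\mathcal A$ to distinct paths $B\in\mathcal B$, each pair at a common vertex~$y$, so that the concatenations $AyB$ and the unmatched paths of $\mathcal A$ and $\mathcal B$ are pairwise disjoint paths.
\end{lemma}
\begin{proof}
Form a bipartite multigraph on $\mathcal A$ and $\mathcal B$ with one edge per common vertex. Paths in~$\mathcal A$ prefer earlier vertices, and paths in~$\mathcal B$ prefer later ones. Take a stable matching~\cite{GS}. If the retained parts of $A$ and~$B$ shared a vertex at which they are not matched, then this vertex would be a blocking edge.
\end{proof}

\begin{lemma}\label{lem:menger}
Let $S',T'$ be vertex sets in a graph~$H$ and let $0\le q\le j$. Suppose that $H$ contains
\begin{enumerate}[(1)]
\item $q$ disjoint $S'$-$T'$-paths,
\item $j-q$ disjoint paths that start in~$S'$ and avoid the paths in~(1),
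\item $j-q$ disjoint paths that end in~$T'$ and avoid the paths in~(1), and
\item $j$ disjoint connected subgraphs, each meeting every path in (2) and~(3).
\end{enumerate}
Then $H$ contains $j$ disjoint $S'$-$T'$-paths.
\end{lemma}
\begin{proof}
Otherwise, by Menger's theorem, a set of fewer than $j$ vertices meets all $S'$-$T'$-paths. At least $q$ of these vertices lie on the paths in~(1). Hence the set misses a path in~(2), a path in~(3), and a subgraph in~(4). Their union connects $S'$ to~$T'$, a contradiction.
\end{proof}

\section{Hardness for an unbounded number of paths}\label{sec:hard}
\begin{theorem}\label{thm:hard}
\PDP{} is NP-hard and W[1]-hard parameterized by~$k$, even for polynomially bounded weights.
\end{theorem}

We reduce from the problem of finding vertex-disjoint $s_i$-$t_i$-paths, $i\in[k]$, in a directed acyclic graph with $2k$ distinct terminals. Its arc-disjoint version is NP-hard~\cite{EIS} and W[1]-hard parameterized by~$k$~\cite{Sli}. Both results carry over by attaching a private arc to each terminal and taking the line digraph.

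\begin{transformation}\label{trans}
Number the vertices of the acyclic digraph $1,\dots,n$ in topological order. The graph~$G$ contains these vertices and two further vertices $s=0$ and $t=n+1$. For each $i\in[k]$ and each pair $(u,v)$ that is an arc or equals $(s,s_i)$ or $(t_i,t)$, add a \emph{link of color~$i$}. This is a $u$-$v$-path with two new inner vertices and edge weights
\[2i,\qquad 3k(v-u)-i,\qquad 2i.\]
\end{transformation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Consider $k$ internally disjoint $s$-$t$-paths in~$G$. They consist of whole links. They use all $k$ links at~$s$ and at~$t$, so $s$ and~$t$ pay $2k$ each. The middle edge of a link is at least as heavy as its other edges. Thus, the inner vertices of a used link of color~$i$ together pay $6k(v-u)-2i$. A vertex of the digraph lying between links of colors $i$ and~$i'$ pays $i+i'+|i-i'|$.

In the sum of these payments, the terms $i+i'$ cancel the terms $-2i$, except for a total of $-k(k+1)$ from the link ends at $s$ and~$t$. The cost is therefore
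\[3k-k^2+6k\sum_{\text{used links}}(v-u)+\sum_{\text{consecutive links}}|i-i'|.\]
Each path contributes at least $n+1$ to the first sum, with equality exactly if it traverses all its links forward. The second sum vanishes exactly if each path has a single color. A path of color~$i$ leaves $s$ towards~$s_i$ and enters $t$ from~$t_i$. Hence a solution of cost at most $3k-k^2+6k^2(n+1)$ exists if and only if the digraph has the required paths. Transformation~\ref{trans} takes polynomial time and preserves~$k$.
\end{proof}

\section{Parameterizing by the number of paths}\label{sec:alg}
\begin{theorem}\label{thm:main}
For $k\ge2$, \ADP{} is solvable deterministically in $N^{2^{O(k^3\log k)}}$ time, where $N$ is the size of the input in binary encoding.
\end{theorem}

In Section~\ref{sec:time}, we arrange the graph along a time axis that depends on the optimal solution. In Section~\ref{sec:outline}, we present the algorithm, which does not need to know this axis. Sections~\ref{sec:exchange} and~\ref{sec:correct} prove its correctness, and Section~\ref{sec:rt} bounds its running time.

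\subsection{Finding a time axis}\label{sec:time}
We first normalize the instance. Delete loops and subdivide each edge by a vertex with thresholds zero, so that the graph is simple. Try all values that $s$ and~$t$ can pay. For each choice, delete the edges at $s$ and~$t$ that these values do not activate, and set the remaining thresholds at $s$ and~$t$ to zero. Then replace $s$ and~$t$ by sets $S$ and~$T$ of $k$ copies each. It remains to find a cheapest linkage of $k$ paths from $S$ to~$T$.

Let $e_1,\dots,e_m$ be the edges of the resulting graph $G=(V,E)$. To break ties, define
\[p_v(F)=2^{m+2}\max_{e\in F,\ v\in e}c(v,e)+\sum_{e_i\in F,\ v\in e_i}2^i
\qquad\text{and}\qquad p(F)=\sum_{v\in V}p_v(F).\]
Minimizing~$p$ also minimizes the original cost, and distinct edge sets have distinct values of~$p$. Each $p_v$ is monotone and subadditive and depends only on the edges at~$v$.

The \emph{length} of an edge is $\ell(e)=p(\{e\})$, and $\ell(F)=\sum_{e\in F}\ell(e)$. Distinct edge sets have distinct lengths, so shortest paths are unique. Since a path has maximum degree two,
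\begin{equation}\label{eq:two}
\ell(R)\le2\sum_{v\in V(R)}p_v(F)\qquad\text{for each path $R$ with $E(R)\subseteq F$.}
\end{equation}

For the analysis, assume that a solution exists, and let $X=\{P_1,\dots,P_k\}$ be the unique one minimizing~$p$. Put $\omega(v)=p_v(X)$. Note that $\omega(v)\ge1$ on~$X$ and $\omega(v)=0$ elsewhere.

\begin{lemma}\label{lem:slots}
One can assign to each vertex a closed interval, called its \emph{slot}, so that the following hold.
\begin{enumerate}[(i)]
\item Along each~$P_i$, each slot ends where the next one starts, and these slots cover~$\mathbb R$. The slot of $v\in V(X)$ has length at least~$\omega(v)$.
\item The slot of a vertex outside~$X$ is a single point.
\item The slots of the two ends of an edge~$e$ are at distance at most~$\ell(e)$.
\item All finite endpoints of slots lie in $[-\ell(E),0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a flow network. Each vertex~$v$ becomes an arc $v^-v^+$ of capacity one and cost~$\omega(v)$. Each edge $e=uv$ becomes two uncapacitated arcs $u^+v^-$ and $v^+u^-$. They cost zero if $e$ is in~$X$ and $\ell(e)$ otherwise. There is a unit supply at~$v^-$ for each $v\in S$ and a unit demand at~$v^+$ for each $v\in T$.

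By monotonicity and subadditivity, each integral flow contains a solution~$X'$ such that $p(X')$ is at most the cost of the flow. The flow given by~$X$ costs exactly $p(X)$. It is therefore optimal, and its residual network has no negative cycle.

Let $\pi(x)$ be the least cost of a residual path ending in~$x$. Then $-\ell(E)\le\pi(x)\le0$, and along each residual arc, $\pi$ increases by at most the cost of that arc. This gives
\begin{align*}
\pi(v^+)&\ge\pi(v^-)+\omega(v)&&\text{for }v\in V(X),\\
\pi(v^+)&\le\pi(v^-)&&\text{for }v\notin V(X),\\
\pi(v^-)&=\pi(u^+)&&\text{if $v$ follows $u$ on some }P_i,\\
\pi(v^-)&\le\pi(u^+)+\ell(uv)&&\text{for both orientations of each edge }uv.
\end{align*}
Take the slot $[\pi(v^-),\pi(v^+)]$ for $v\in V(X)$ and the point $\pi(v^-)$ otherwise. Finally, extend the slots of~$S$ to~$-\infty$ and those of~$T$ to~$+\infty$.
\end{proof}

Fix such slots. An \emph{ear} is a path with two distinct ends on~$X$ and no inner vertex on~$X$. By (ii) and~(iii), the slots of the ends of an ear~$R$ are at distance at most~$\ell(R)$.

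For a window~$J$, let $G[J]$ be the subgraph induced by the vertices whose slots are \emph{contained in}~$J$. Let $P_i\langle J\rangle$ be the subpath of~$P_i$ on the vertices whose slots \emph{meet}~$J$. We use the constants
\[h=2k^2,\qquad C=34k^2(13k)^{h+1},\qquad K=6C.\]

\begin{definition}[closed, ring, dense, sparse]
Let $\emptyset\ne I\subseteq[k]$ and let $J$ be a window of radius~$r$.
\begin{itemize}
\item The set $I$ is \emph{closed in~$J$} if no ear in $G[J]$ of length at most~$r$ joins a path~$P_i$ with $i\in I$ to a path~$P_{i'}$ with $i'\notin I$.
\item A \emph{ring} for~$I$ in~$J$ is a connected subgraph of $G[J]$ that meets exactly the paths~$P_i$ with $i\in I$ and whose edges outside~$X$ have total length at most~$kr$.
\item The window~$J$ is \emph{dense} for~$I$ if it contains $h$ pairwise disjoint windows that each have a ring for~$I$. Otherwise, it is \emph{sparse}.
\end{itemize}
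\end{definition}

Closedness, the absence of rings, and sparseness are all inherited by subwindows. Rings in disjoint windows are vertex-disjoint. A window with a ring has length at least one.

\subsection{The algorithm}\label{sec:outline}
\paragraph{Algorithm outline.}
We grow a collection of paths until $X$ is a union of a bounded number of them. In each round, we combine stored paths into linkages and keep one cheapest linkage for each of polynomially many keys. The difficulty is that a linkage cheaper than a piece of~$X$ may collide with the rest of~$X$. A key therefore forbids the part of~$X$ in one window on each side of the piece. If such a window is long, then a cheap linkage cannot jump over it. If it is dense, then its rings repair a collision at a profit. The forbidden parts are themselves described by paths found earlier.

A \emph{library} is a set of paths that is closed under taking subpaths and contains all single vertices and edges. A \emph{fence} is the vertex set of a sequence of at most $2k$ paths, each of which is the shortest path between its ends after the preceding paths are deleted. There are $|V|^{O(k)}$ fences.

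\begin{definition}[key]
A \emph{key} over a library~$\mathcal P$ consists of
\begin{itemize}
\item two sets $D^-,D^+$ of at most $k$ oriented edges each,
\item a vertex set~$\Phi$ that is the union of a fence and at most $36k^2K$ paths of~$\mathcal P$,
\item two powers of two $\theta^-,\theta^+\in[1,2\ell(E)]$, and a set~$\Sigma$ of at most $2k$ vertices.
\end{itemize}
A linkage~$Y$ \emph{fits} the key if
\begin{enumerate}[(a)]
\item its first vertices are exactly the heads of~$D^-$ and its last vertices are exactly the tails of~$D^+$,
\item it avoids~$\Phi$, and
\item on each path~$R$ of~$Y$, the first vertex~$z$ with $\ell(Rz)>\theta^-$ and the last vertex~$z$ with $\ell(zR)>\theta^+$ belong to~$\Sigma$ whenever they exist.
\end{enumerate}
The \emph{value} of~$Y$ for this key is $\val(Y)=\sum_{v\in V(Y)}p_v(Y\cup D^-\cup D^+)$.
\end{definition}

\begin{algorithm}[\Extend]\leavevmode

\noindent\textit{Input:} A library~$\mathcal P$.

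\noindent\textit{Output:} A library $\mathcal Q\supseteq\mathcal P$.
\begin{enumerate}
\item $\mathcal Q\gets\mathcal P$.
\item \textbf{repeat} $\lceil\log_2\ell(E)\rceil+2$ \textbf{times}:
\item \quad list all linkages that are unions of at most $3kC$ paths of~$\mathcal Q$, in all orientations.
\item \quad \textbf{for each} key over~$\mathcal P$ that some listed linkage fits:
\item \qquad choose such a linkage of minimum value and add all its subpaths to~$\mathcal Q$.
\item \textbf{return} $\mathcal Q$.
\end{enumerate}
\end{algorithm}

The keys are formed over the input~$\mathcal P$ only. Thus, their number does not grow from round to round.

\begin{algorithm}[for a normalized instance]\label{alg:main}\leavevmode
\begin{enumerate}
\item Let $\mathcal P_0$ consist of all single vertices and edges.
\item \textbf{for} $x=1,\dots,2k$: $\mathcal P_x\gets\Extend(\mathcal P_{x-1})$.
\item Among the solutions that are unions of at most $kK$ paths of~$\mathcal P_{2k}$, \textbf{return} one minimizing~$p$. If there is none, report infeasibility.
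\end{enumerate}
\end{algorithm}

\subsection{Pieces that are determined by a key}\label{sec:exchange}
We first show that a fence can confine all short paths to a bounded window.

\begin{lemma}\label{lem:fence}
Let $a<b$ and $L>0$, and let $V_0$ be the set of vertices whose slots lie in the open interval $(a,b)$. There is a fence~$Z$ disjoint from~$V_0$ such that each path in $G-Z$ that starts in~$V_0$ and has length at most~$L$ has all its slots in $[a-(k+3)L,\ b+(k+3)L]$.
\end{lemma}
\begin{proof}
Put $\beta=b+(k+3)L$. Call a path of length at most~$L$ a \emph{runner} if all its slots meet $[b,\infty)$, its first slot meets $(-\infty,b+L]$, and its last slot meets $[\beta,\infty)$. Lemma~\ref{lem:slots}(iii) implies the following.
\begin{quote}
$(*)$ Suppose that a path of length at most~$L$ has a slot inside $(-\infty,b)$ and that its last slot meets $[\beta,\infty)$. Then its part after the last slot inside $(-\infty,b)$ is a runner.
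\end{quote}
As long as there is a runner, delete the vertices of a shortest one. This runner is a shortest path between its ends in the current graph, since a shorter path would be a runner or, by~$(*)$, contain one.

We claim that at most $k$ runners are deleted. The interval $M=[b+L,\beta]$ has length $(k+2)L$. The gaps between consecutive slots of a runner have total length at most~$L$. Thus, the slots of its vertices on~$X$ cover a part of~$M$ of measure at least $(k+1)L$. The slots of all vertices of~$X$ have total measure $k(k+2)L$ inside~$M$. Since $(k+1)^2>k(k+2)$, there are no $k+1$ disjoint runners.

Runners avoid~$V_0$. After the deletions, $(*)$ shows that no path of length at most~$L$ from~$V_0$ reaches a slot meeting $[\beta,\infty)$. Repeating the construction symmetrically to the left of~$a$ completes the fence.
\end{proof}

\begin{definition}[frame, piece, cover]
Let $U^-=[a',a]$ and $U^+=[b,b']$ be windows with $a<b$, and put $L=2k(b-a)$. They form a \emph{frame} for~$I$ if
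\begin{itemize}
\item each of them is dense for~$I$ or has length greater than~$L$, and
\item $I$ is closed in $[a-(k+3)L,\ b+(k+3)L]$.
\end{itemize}
The \emph{piece} of the frame is the linkage formed by the subpaths of the~$P_i$, $i\in I$, on the vertices whose slots lie in $(a,b)$.

A library \emph{$q$-covers} a window~$J$ for~$I$ if, for each $i\in I$, the path $P_i\langle J\rangle$ is a union of at most $q$ paths of the library.
\end{definition}

If a window lies in the union of $x$ windows that are $q$-covered, then it is $xq$-covered. A window containing no slot of~$P_i$ meets at most two slots of~$P_i$. In particular, every window of radius at most $1/4$ is $1$-covered by every library.

The next lemma is the exchange argument behind the algorithm.

\begin{lemma}\label{lem:exchange}
Let $U^-,U^+$ be a frame for~$I$ with piece~$Y_0$. Suppose that both windows have length at most $2\ell(E)$ and are $18kK$-covered for~$I$ by~$\mathcal P$. Then there is a key over~$\mathcal P$ for which $Y_0$ is the unique fitting linkage of minimum value.
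\end{lemma}
\begin{proof}
Put $j=|I|$. For $i\in I$, let $W_i^\pm=P_i\langle U^\pm\rangle$. Let $u_i$ be the last vertex of~$W_i^-$ and $v_i$ the first vertex of~$W_i^+$. Let $A_i$ be the part of~$P_i$ before~$W_i^-$ and $B_i$ the part after~$W_i^+$. These two parts may be empty. We write $A,B,W^\pm$ for the respective unions over $i\in I$. The piece~$Y_0$ consists of the parts strictly between $u_i$ and~$v_i$. The paths $W_i^-$ and~$W_i^+$ intersect only if $u_i=v_i$.

\medskip\noindent\emph{The key.}
Let $D^-$ and~$D^+$ be the edges on which $X$ enters and leaves~$Y_0$, respectively. Let $\Phi$ consist of $W^-$, $W^+$, and the fence from Lemma~\ref{lem:fence}. If $U^\pm$ is dense, then let $\theta^\pm$ be the largest power of two not exceeding its length. Otherwise, let $\theta^\pm=1$. Let $\Sigma\subseteq V(Y_0)$ consist of the vertices that condition~(c) prescribes for~$Y_0$. Then $Y_0$ fits this key and, by Lemma~\ref{lem:slots}(i),
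\[\val(Y_0)=\sum_{v\in V(Y_0)}\omega(v)\le k(b-a).\]
Towards a contradiction, let $Y\ne Y_0$ fit the key with $\val(Y)\le\val(Y_0)$.

\medskip\noindent\emph{Possible collisions.}
By~\eqref{eq:two}, we have $\ell(Y)\le L$. By Lemma~\ref{lem:fence}, all slots of~$Y$ lie in the window in which $I$ is closed, and this window has radius greater than~$L$. Hence $Y$ avoids every~$P_i$ with $i\notin I$. It can therefore meet~$X$ only in $A\cup Y_0\cup B$.

Suppose that a path~$R$ of~$Y$ contains a vertex $y$ of~$B$. Since $R$ ends in~$Y_0$, its part~$yR$ contains an ear from~$B$ to $A\cup Y_0$. Thus, $\ell(yR)$ exceeds the length of~$U^+$. It follows that $U^+$ is shorter than~$L$ and hence dense, and that $\ell(yR)>\theta^+$. The last vertex~$z$ with $\ell(zR)>\theta^+$ lies in $\Sigma\subseteq V(Y_0)$, so it comes strictly after~$y$. Applying~\eqref{eq:two} to~$zR$ gives
\begin{equation}\label{eq:save}
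\text{the vertices of $R$ strictly after $y$ contribute more than $\theta^+/2$ to $\val(Y)$.}
\end{equation}
Symmetrically, if $R$ contains a vertex~$y$ of~$A$, then $U^-$ is dense and the vertices strictly before~$y$ contribute more than $\theta^-/2$.

If $Y$ avoids $A\cup B$, then replacing $Y_0$ by~$Y$ in~$X$ yields a different solution of cost at most $p(X)$. This contradicts the uniqueness of~$X$. So $Y$ meets $A\cup B$.

\medskip\noindent\emph{Cheap rings.}
Suppose that $U^\pm$ is dense and has length~$g$. The radii of its $h$ disjoint windows sum to at most $g/2$, so the $j$ smallest radii sum to at most $kg/(2h)=g/(4k)$. Hence $G[U^\pm]$ contains $j$ disjoint rings whose edges outside~$X$ have total length at most
\begin{equation}\label{eq:rings}
g/4<\theta^\pm/2.
\end{equation}
Each of these rings meets every~$W_i^\pm$, and it meets $X$ only in~$W^\pm$.

\medskip\noindent\emph{Resolving the collisions.}
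Extend $Y$ by the edges in $D^-\cup D^+$. For each $i\in I$ such that $P_i$ misses~$Y_0$, add the $u_i$-$v_i$-subpath of~$P_i$, which is a vertex or an edge. This yields a linkage~$Y_1$ of $j$ paths from the vertices~$u_i$ to the vertices~$v_i$.

Apply Lemma~\ref{lem:pym} to $Y_1$ and the nonempty~$B_i$. Let $Y_2$ consist of the $j$ resulting paths that start in the vertices~$u_i$. Then apply it to the nonempty~$A_i$ and~$Y_2$. Let $Y_3$ consist of the $j$ resulting paths other than the unmatched~$A_i$. We count an empty $A_i$ or~$B_i$ as unmatched. The linkage~$Y_3$ avoids all unmatched $A_i$ and~$B_i$. It meets $W^-$ only in its first vertices and $W^+$ only in its last vertices. Let $q^+$ and~$q^-$ be the numbers of matched $B_i$ and matched~$A_i$, respectively. Then $q^++q^-\ge1$.

\medskip\noindent\emph{Reconnecting on the right.}
Let $S_I$ and~$T_I$ be the sets of first and last vertices of the~$P_i$ with $i\in I$. Let $S'$ be the set of first vertices of~$Y_3$. We construct a linkage~$Y_4$ of $j$ paths from $S'$ to~$T_I$. If $q^+=0$, then we continue the paths of~$Y_3$ along~$X$. Otherwise, we apply Lemma~\ref{lem:menger} to the union of
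\begin{enumerate}[(1)]
\item the $q^+$ paths of~$Y_3$ that end along a matched~$B_i$,
\item the other paths of~$Y_3$, each continued from its last vertex~$v_i$ along~$W_i^+$,
\item the subpaths $W_i^+B_i$ of~$P_i$ for the unmatched~$B_i$, and
\item the $j$ cheap rings in $G[U^+]$.
\end{enumerate}
In both cases, $Y_4$ avoids the unmatched~$A_i$ and meets $W^-$ only in its first vertices.

\medskip\noindent\emph{Reconnecting on the left.}
If $q^-=0$, then we continue the paths of~$Y_4$ backward along~$X$. Otherwise, we apply Lemma~\ref{lem:menger} to the union of
\begin{enumerate}[(1)]
\item the $q^-$ paths of~$Y_4$ that start in the first vertex of a matched~$A_i$,
\item the subpaths $A_iW_i^-$ of~$P_i$ for the unmatched~$A_i$,
\item the other paths of~$Y_4$, each continued backward from its first vertex~$u_i$ along~$W_i^-$, and
\item the $j$ cheap rings in $G[U^-]$.
\end{enumerate}
We obtain $j$ disjoint $S_I$-$T_I$-paths that avoid all~$P_i$ with $i\notin I$. Together with those paths, they form a solution~$X'$.

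\medskip\noindent\emph{The cost of~$X'$.}
Call a vertex of~$Y$ \emph{dropped} if, on its path in~$Y$, it lies strictly after the vertex matched to~$B$ or strictly before the vertex matched to~$A$. Each edge of~$X'$ is an edge of $X-V(Y_0)$, an edge of $Y\cup D^-\cup D^+$ with no dropped end, or a ring edge outside~$X$. Monotonicity and subadditivity of the~$p_v$ yield
\[p(X')\le\bigl(p(X)-\val(Y_0)\bigr)+\bigl(\val(Y)-d\bigr)+\lambda,\]
where $d$ is the contribution of the dropped vertices to $\val(Y)$ and $\lambda$ is the total length of the ring edges outside~$X$ that were added.

Rings were added only on a side with $q^\pm\ge1$. On such a side, they contribute less than $\theta^\pm/2$ to~$\lambda$ by~\eqref{eq:rings}. The vertices dropped on that side contribute more than $\theta^\pm/2$ to~$d$ by~\eqref{eq:save} and its mirror image. The vertices dropped on the two sides are distinct. Thus $d>\lambda$ and $p(X')<p(X)$, a contradiction.
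\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:main}}\label{sec:correct}
We now show that \Extend{} succeeds whenever suitable frames exist at all scales. Each round doubles the radius of the covered windows.

\begin{lemma}\label{lem:double}
Fix~$I$ and a library~$\mathcal P$. Let $\mathcal W$ be a set of windows that is closed under taking subwindows. Suppose that for each $J(\tau,Cr)\in\mathcal W$ there is a frame $[a',a],[b,b']$ for~$I$ such that
\[J(\tau,r)\subseteq(a,b),\qquad [a',b']\subseteq J(\tau,Cr/2),\]
and $\mathcal P$ $18kK$-covers both of its windows for~$I$. Then $\Extend(\mathcal P)$ $K$-covers, for~$I$, every window whose double is in~$\mathcal W$.
\end{lemma}
\begin{proof}
We prove the following by induction on~$x$. If $r=2^{x-2}\le2\ell(E)/C$ and $J(\tau,Cr)\in\mathcal W$, then $\mathcal Q$ $3$-covers $J(\tau,r)$ after $x$ rounds. The algorithm performs enough rounds for all such~$r$. For $x=0$, the claim holds since $r=1/4$.

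Let $x\ge1$, and let $Y_0$ be the piece of the assumed frame. The interval $[a,b]$ lies in the union of $C$ windows $J(\tau',r/2)$ with $\tau'\in J(\tau,Cr/2)$. For each of them, $J(\tau',Cr/2)\subseteq J(\tau,Cr)$. By induction, each is $3$-covered after $x-1$ rounds. Thus, $Y_0$ is a union of at most $3kC$ stored paths and is listed in round~$x$. By Lemma~\ref{lem:exchange}, it is chosen for some key. Each $P_i\langle J(\tau,r)\rangle$ with $i\in I$ is a vertex, an edge, or a subpath of~$Y_0$ extended by at most two edges. This proves the claim.

Now let $J(\tau,2r)\in\mathcal W$ for an arbitrary~$r$. We may assume $r\le2\ell(E)$. Indeed, if $J(\tau,r)$ misses $[-\ell(E),0]$, then it is $1$-covered. If it contains a point $\tau'\in[-\ell(E),0]$ and $r>2\ell(E)$, then we may replace it by $J(\tau',\ell(E))$, which meets all slots and whose double is in~$\mathcal W$.

Let $r'$ be the largest integer power of two with $r'\le r/C$. Then $J(\tau,r)$ lies in the union of at most $2C$ windows $J(\tau',r')$ with $\tau'\in J(\tau,r)$. Each is $3$-covered, either because $r'\le1/4$ or by the claim. Hence $J(\tau,r)$ is $6C$-covered.
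\end{proof}

It remains to find the frames. We use induction on the number of interacting paths, with two calls of \Extend{} per step.

\begin{proposition}\label{prop:cover}
Let $I\subseteq[k]$ with $|I|=j\ge1$ be closed in $J(\tau,2r)$. Then $J(\tau,r)$ is $K$-covered for~$I$
\begin{enumerate}[(i)]
\item by $\mathcal P_{2j-2}$ if $J(\tau,2r)$ has no ring for~$I$,
\item by $\mathcal P_{2j-1}$ if $J(\tau,2r)$ is sparse for~$I$, and
\item by $\mathcal P_{2j}$ in any case.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that (iii) holds for all smaller nonempty sets.

(i) Write $J=J(\tau,2r)$. Let $I'$ be the set of $i\in I$ such that $P_i$ meets $G[J]$. For $i\in I\setminus I'$, the path $P_i\langle J\rangle$ is a vertex or an edge. Form a graph on~$I'$ by joining two indices if an ear in $G[J]$ of length at most~$2r$ joins their paths. If $I'=I$ and this graph were connected, then the subpaths $P_i\cap G[J]$ and the ears of a spanning tree would form a ring. Thus, each connected component is a proper subset of~$I$. It is also closed in~$J$, so (iii) applies to it.

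\medskip
For (ii) and~(iii), we apply Lemma~\ref{lem:double}. To verify its hypothesis, consider any window $J(\tau,Cr)$ in which $I$ is closed. For $x\in[h+1]$, put
\[r_x=(13k)^xr,\qquad Z_x^\pm=\tau\pm[r_x,(9k+3)r_x],\qquad U_x^\pm=\tau\pm[2r_x,(9k+2)r_x].\]
The windows~$Z_x^\pm$ are pairwise disjoint, avoid $J(\tau,r)$, and lie in $J(\tau,Cr/2)$. Moreover, $J(\tau',r_x)\subseteq Z_x^\pm$ for each $\tau'\in U_x^\pm$.

If $\tau-2r_x\le a<b\le\tau+2r_x$, then $L=2k(b-a)\le8kr_x$. Since $2+8k(k+3)\le34k^2$, we then have the following.
\begin{quote}
$(**)$ The windows $U_x^\pm$ are longer than~$L$, and $I$ is closed in $[a-(k+3)L,\ b+(k+3)L]$, because this window lies in $J(\tau,Cr)$.
\end{quote}

(ii) Let $\mathcal W$ be the set of sparse windows in which $I$ is closed, and let $J(\tau,Cr)\in\mathcal W$. By sparseness, there is an $x\le h$ such that neither $Z_x^-$ nor~$Z_x^+$ has a ring. By~$(**)$, the windows $U_x^-,U_x^+$ form a frame. Each of them is a union of $9k$ windows of radius $r_x/2$ whose doubles lie in~$Z_x^\pm$. By~(i), both are $9kK$-covered by $\mathcal P_{2j-2}$. Lemma~\ref{lem:double} now gives~(ii).

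\medskip
(iii) We start with a halving argument in the style of Hofer's lemma from analysis. We claim that, if $J(\tau',\rho)$ is dense and $I$ is closed in its double, then this double contains a dense window that is $4K$-covered by $\mathcal P_{2j-1}$.

As long as some $J(\tau'',\rho/2)$ with $\tau''\in J(\tau',\rho)$ is dense, replace $(\tau',\rho)$ by $(\tau'',\rho/2)$. The doubles of the successive windows are nested. The process stops, since dense windows have length at least one. The final window is dense and is a union of four windows of a quarter of its radius whose doubles are sparse. By~(ii), it is $4K$-covered, as claimed.

Now let $\mathcal W$ be the set of all windows in which $I$ is closed, and let $J(\tau,Cr)\in\mathcal W$. Call $U_x^\pm$ \emph{calm} if $J(\tau',r_x/2)$ is sparse for every $\tau'\in U_x^\pm$. A calm window is a union of $18k$ windows of radius $r_x/4$ with sparse doubles. By~(ii), it is $18kK$-covered by $\mathcal P_{2j-1}$. If $U_x^\pm$ is not calm, then the claim yields a dense, $4K$-covered window inside~$Z_x^\pm$.

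For each of the two signs, exclude the least index at which the window is not calm, if there is one. Some $x\in\{1,2,3\}$ remains. On each side, either $U_x^\pm$ is calm, in which case we take it, or some $U_{x'}^\pm$ with $x'<x$ is not calm, in which case we take the dense window inside~$Z_{x'}^\pm$. The inner ends $a,b$ of the two chosen windows lie in $J(\tau,2r_x)$. By~$(**)$, these windows form a frame. Both are $18kK$-covered by $\mathcal P_{2j-1}$, so Lemma~\ref{lem:double} gives~(iii).
\end{proof}

\subsection{Running time of Algorithm~\ref{alg:main}}\label{sec:rt}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $[k]$ is closed in every window, and $J(0,\ell(E))$ meets all slots. By Proposition~\ref{prop:cover}(iii), the solution~$X$ is a union of at most $kK$ paths of~$\mathcal P_{2k}$. Hence Algorithm~\ref{alg:main} returns~$X$. It never returns an infeasible linkage. Taking the best outcome over the polynomially many payments of $s$ and~$t$ solves the original instance.

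We may assume that $k$ is at most the number of input edges. Then the size of a normalized instance and $\log\ell(E)$ are polynomial in~$N$. There are at most $N^{O(k)}(|\mathcal P|+1)^{36k^2K}$ keys over~$\mathcal P$. In each of its polynomially many rounds, \Extend{} adds $O(|V|^2)$ paths per key. Thus,
\[|\mathcal P_x|\le\bigl(N\,|\mathcal P_{x-1}|\bigr)^{O(k^2C)}
\qquad\text{and hence}\qquad|\mathcal P_{2k}|\le N^{(kC)^{O(k)}}.\]
Each enumeration of keys or linkages takes $(N\,|\mathcal P_{2k}|)^{O(k^2C)}$ time. Since $\log C=O(k^2\log k)$, the total running time is $N^{2^{O(k^3\log k)}}$.
\end{proof}

\section{Conclusion}
We showed that $k$ internally disjoint paths of minimum power or activation cost in an undirected graph can be found in polynomial time for every fixed~$k$, and that the problem is NP-hard and W[1]-hard when $k$ is part of the input.

A natural next task is to find an algorithm with a small exponent for $k=2$. Our proof does not extend directly to directed graphs with activation costs, where a path can return from a collision for free. Nor does it extend directly to edge-disjoint paths, where removing one path from a shared vertex may save nothing.

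\end{document}
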